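\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\newtheorem{prob}{Problem}

\newcommand{\qed}{\hspace*{\fill}\rule{7pt}{7pt}}
\newcommand{\Proof}{\noindent{\bf Proof}\ \ }
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title{Tournament forests beyond pattern avoiding matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a fixed tournament $H$, let $t(n,H)$ be the number of edges whose addition to an arbitrary $n$-vertex tournament forces a copy of $H$, and let $t(T_n,H)$ be the corresponding number for the transitive tournament. Shapira and Yuster related $t(T_n,H)$ to pattern avoiding matrices, and their theorem is now known to imply that $t(T_n,H)=n^{1+o(1)}$ for every tournament forest. They asked whether $t(n,H)\sim t(T_n,H)$. We show that the two functions can differ by a power of $n$.
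\begin{itemize}
\item For every $\epsilon>0$ there is a tournament forest with $t(T_n,H)=n(\log n)^{O(1)}$ and $t(n,H)=\Omega(n^{3/2-\epsilon})$. The best previous lower bound for a tournament forest was $n2^{\Omega(\sqrt{\log n})}$.
\item There is a tournament forest on $11$ vertices with $t(T_n,H)=O(n)$ and $t(n,H)=\Omega(n^{4/3})$.
\end{itemize}
Our main construction also gives $n$ points and $n$ curves in the plane, any two of which meet a bounded number of times, with $\Omega(n^{3/2-\epsilon})$ incidences. This improves the classical bound $\Omega(n^{4/3})$, and here the constant $3/2$ is best possible.
\end{abstract}

\section{Introduction}

In most Tur\'an-type problems, forests are exactly the forbidden structures whose extremal function is almost linear. This is classical for graphs, and it was recently proved for $0/1$ matrices. In this paper we show that the principle fails for the Tur\'an-type problem on tournaments introduced by Shapira and Yuster \cite{SY}. The reason turns out to be geometric.

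\subsection{The Tur\'an problem for tournaments}

Adding edges to a tournament produces a {\em semi-complete digraph}, in which every added edge creates a {\em bidirectional pair}. Given a tournament $H$, let $t(n,H)$ be the least $t$ such that every $n$-vertex semi-complete digraph with $t$ bidirectional pairs contains $H$ as a subgraph. Define $t(T_n,H)$ in the same way, considering only digraphs obtained from the transitive tournament $T_n$. Clearly $t(T_n,H)\le t(n,H)$.

If $V(H)$ cannot be split into two transitive sets, then both functions are quadratic, with the same leading constant \cite{SY}. Suppose that $V(H)=L\cup R$ is such a partition. We call the edges pointing from $R$ to $L$ its {\em back edges}. If the partition can be chosen so that the back edges form a forest, then $H$ is a {\em tournament forest}. Every other tournament satisfies $t(T_n,H)=\Omega(n^{1+c})$ for some $c=c(H)>0$ \cite{SY}.

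Shapira and Yuster raised the following problem, and remarked that the two functions might even be equal for all large $n$.

\begin{prob}[{\cite[Problem 3]{SY}}]\label{pr:SY}
Does $t(n,H)\sim t(T_n,H)$ hold for every tournament $H$?
\end{prob}

\subsection{Tournament forests and acyclic matrices}

A $0/1$ matrix {\em contains} a pattern $M$ if it has a submatrix, with rows and columns kept in order, that has a $1$ wherever $M$ does. Let $\ex(n,M)$ be the least number of ones that forces an $n\times n$ matrix to contain $M$. We say that $M$ is {\em acyclic} if it is the bipartite adjacency matrix of a forest. Pach and Tardos \cite{PaT} conjectured that $\ex(n,M)=n(\log n)^{O(1)}$ for every acyclic $M$. The main theorem of \cite{SY} states that this is equivalent to having $t(T_n,H)=n(\log n)^{O(1)}$ for every tournament forest. Its proof transfers bounds in both directions.

The matrix problem is now well understood. Pettie and Tardos \cite{PeT} refuted the conjecture by finding acyclic patterns with $\ex(n,M)\ge n2^{\Omega(\sqrt{\log n})}$. Gishboliner and Li \cite{GL} then proved that $\ex(n,M)\le n^{1+o(1)}$ for every acyclic $M$. Hence every tournament forest satisfies $t(T_n,H)\le n^{1+o(1)}$, and some satisfy $t(T_n,H)\ge n2^{\Omega(\sqrt{\log n})}$. To our knowledge, the latter was also the best lower bound on $t(n,H)$ for any tournament forest.

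Our main result is that $t(n,H)$ can be far larger, even for forests that obey the bound conjectured by Pach and Tardos.

\begin{theorem}\label{t:main}
For every $\epsilon>0$ there is a tournament forest $H$ such that
$$
t(T_n,H)=n(\log n)^{O(1)}\qquad\mbox{and}\qquad t(n,H)=\Omega(n^{3/2-\epsilon})\;.
$$
\end{theorem}

This answers Problem \ref{pr:SY} in the negative. The tournament to which we add the edges is a union of just two transitive sets. A polynomial gap appears already for {\em tournament matchings}, that is, for tournament forests whose back edges can be taken to be pairwise disjoint.

\begin{theorem}\label{t:eleven}
There is a tournament matching $H$ on $11$ vertices such that
$$
t(T_n,H)=O(n)\qquad\mbox{and}\qquad t(n,H)=\Omega(n^{4/3})\;.
$$
\end{theorem}

The second main result of \cite{SY} gives $t(n,H)=n(\log n)^{O(1)}$ whenever the prime $H$-free tournaments admit a certain structural description, called there a sparse $H$-useful family. By Theorem \ref{t:eleven}, such a family need not exist even when $t(T_n,H)$ is linear.

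\subsection{Incidences between points and curves}

Theorem \ref{t:eleven} is proved using a set of points and lines with $\Omega(n^{4/3})$ incidences. The edge between a point and a line records which of them is higher, and an incidence gives a bidirectional pair. The idea of treating incidences as independent free choices was used by Fox, Pach and Suk \cite{FPS} for counting intersection graphs of curves. By the Szemer\'edi--Trotter Theorem \cite{ST}, lines cannot give an exponent larger than $4/3$, so Theorem \ref{t:main} requires other curves.

A family of plane curves is {\em $k$-intersecting} if any two of them have at most $k$ common points. Pach and Sharir \cite{PS} proved that $n$ points and $n$ such curves have $O(n^{(3k+1)/(2k+1)})$ incidences. Finding the correct exponent for $k\ge2$ is an old problem. The best known lower bound was $\Omega(n^{4/3})$ for every $k$; see Suk and Zhou \cite[Section 5]{SZ}. We determine the limit of this exponent as $k$ grows.

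\begin{theorem}\label{t:curves}
For every $\epsilon>0$ there is $k$ such that, for every $n$, there are $n$ points and a $k$-intersecting family of $n$ $x$-monotone curves with $\Omega(n^{3/2-\epsilon})$ incidences.
\end{theorem}

The construction is explicit and gives $k=2^{O(\epsilon^{-3})}$.

\subsection{Further results regarding upper bounds}

By the Pach--Sharir bound, the constant $3/2$ in Theorem \ref{t:curves} is optimal. We do not know whether it is optimal in Theorem \ref{t:main}.

\begin{prob}\label{pr:upper}
Does every tournament forest satisfy $t(n,H)=O(n^{3/2})$?
\end{prob}

We could not prove this even with $3/2$ replaced by another absolute constant smaller than $2$. We do obtain such a constant for matchings.

\begin{theorem}\label{t:upper}
Every tournament matching $H$ satisfies $t(n,H)=O(n^{7/4})$.
\end{theorem}

For general $H$, let $s$ be the least size of a part in a partition of $V(H)$ into two transitive sets. It is shown in \cite{SY} that $t(n,H)=O(n^{2-1/2^{s-1}})$, and that the exponent improves to $2-1/s$ for the special tournaments known as heroes. We observe that this assumption is not needed.

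\begin{prop}\label{p:s}
If $V(H)$ has a partition into two transitive sets, one of which has size $s\ge1$, then $t(n,H)=O(n^{2-1/s})$.
\end{prop}

\subsection{Paper organization}

Section \ref{sec:alt} contains the main construction and the proof of Theorem \ref{t:curves}. In Section \ref{sec:tour} we turn real matrices into semi-complete digraphs and prove Theorems \ref{t:main} and \ref{t:eleven}. Theorem \ref{t:upper} and Proposition \ref{p:s} are proved in Section \ref{sec:upper}. Throughout, $[n]=\{1,\ldots,n\}$, and implicit constants may depend on $\epsilon$ and $H$.

\section{Matrices with few alternations}\label{sec:alt}

An {\em alternation} in a sequence of real numbers is a subsequence whose terms are alternately nonnegative and nonpositive, starting with either. A zero may play either role. The analogous notion for matrices is the following.

\begin{definition}[Tame matrix]
A real matrix $A$ is {\em $k$-tame} if there are no two distinct rows $x,x'$ and columns $y_1<\cdots<y_k$ such that
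$$
A(x,y_i)\ge0\ge A(x',y_i)\ \mbox{ for odd $i$},\qquad
A(x,y_i)\le0\le A(x',y_i)\ \mbox{ for even $i$}.
$$
The rows $x,x'$ may appear in $A$ in either order.
\end{definition}

A $k$-tame matrix has no $2\times k$ submatrix of zeros, so it has $O(n^{3/2})$ zeros by the K\H{o}v\'ari--S\'os--Tur\'an Theorem \cite{KST}. We show that this is nearly tight.

\begin{prop}\label{p:tame}
For every $\epsilon>0$ there is $k$ such that, for every $n$, there is a $k$-tame $n\times n$ matrix with $\Omega(n^{3/2-\epsilon})$ zeros.
\end{prop}

Fix an integer $d\ge1$ and set $m=3^d$. Write each integer $z\ge0$ in base $m$, as $z=\sum_j z_jm^j$ with $0\le z_j<m$. For a real polynomial $P$, define
$$
w_P(z)=\sum_{j\ge0}P(j)\,z_j\,(3m)^j\;.
$$
Note that $w_P$ is linear in $P$. For a fixed $P$ and large $d$, the function $w_P$ grows only slightly faster than a linear function of $z$. On the other hand, $P$ supplies many parameters where a linear function has a single slope. The next lemma shows that these parameters cost only a bounded number of crossings. It is essential that the bound depends neither on the length of the sequence nor on the coefficients of $P$.

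\begin{lemma}\label{l:key}
Let $P\neq0$ be a real polynomial of degree at most $d$, let $c\in\mathbb{R}$ and let $q\ge1$. Then every alternation in the sequence $(c+w_P(z))_{0\le z<m^q}$ has length at most $K=m^{8d^2+1}$.
\end{lemma}

\Proof
Call a position $j\in\{0,\ldots,q-1\}$ {\em bad} if $|j-\rho|<2d$ for some complex root $\rho$ of $P$, and {\em good} otherwise. Each root accounts for at most $4d$ bad positions, so there are at most $4d^2$ of them. If $j$ is good, then $P(j)\ne0$, and by factoring $P$ we get that for every $i\ge0$,
\begin{equation}\label{e:slow}
|P(j-i)|\le\Big(1+\frac{i}{2d}\Big)^d|P(j)|\le e^{i/2}|P(j)|\le 2^i|P(j)|\;.
\end{equation}

Suppose that $z<z'$, and that the highest position $j$ in which their digits differ is good. The contribution of position $j$ to $w_P(z')-w_P(z)$ has the sign of $P(j)$ and absolute value at least $|P(j)|(3m)^j$. By (\ref{e:slow}), the total contribution of the lower positions has absolute value at most
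$$
|P(j)|(3m)^j(m-1)\sum_{i\ge1}\Big(\frac{2}{3m}\Big)^i
=\frac{2m-2}{3m-2}\,|P(j)|(3m)^j<|P(j)|(3m)^j\;.
$$
Hence, in this situation,
\begin{equation}\label{e:sign}
P(j)\cdot\big(w_P(z')-w_P(z)\big)>0\;.
\end{equation}

Partition the positions into {\em blocks}, where a block is either a single bad position or a maximal interval of good ones. There are at most $8d^2+1$ blocks. For $0\le a\le q$, let $\lambda(a)$ be the largest length of an alternation in $(\gamma+w_P(z))_{0\le z<m^a}$, taken over all $\gamma\in\mathbb{R}$. Since $\lambda(0)=1$, it suffices to prove that $\lambda(b)\le m\lambda(a)$ for every block $\{a,\ldots,b-1\}$.

Fix $\gamma$, and split $\{0,\ldots,m^b-1\}$ into $m^{b-a}$ consecutive intervals of length $m^a$, which we call {\em cells}. For $0\le z<m^a$ we have $w_P(im^a+z)=w_P(im^a)+w_P(z)$. So an alternation of $\gamma+w_P$ has at most $\lambda(a)$ terms in each cell. If the block is a bad position, then there are $m$ cells and we are done.

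Suppose now that the block consists of good positions. Then $P$ has no root in $[a,b-1]$, so it has a constant sign there. Replacing $(P,\gamma)$ by $(-P,-\gamma)$ if necessary, assume that this sign is positive. For two integers in different cells, the highest position in which they differ belongs to the block. Thus, by (\ref{e:sign}), every value of $\gamma+w_P$ on a cell is strictly smaller than every value on any later cell. In particular, at most one cell contains both a nonnegative and a nonpositive value. Each of the other cells is strictly negative or strictly positive. The negative cells form an initial segment and the positive cells form a final segment, and each of these two segments contains at most one term of an alternation. Therefore $\lambda(b)\le\lambda(a)+2\le m\lambda(a)$, as required.
\qed

\medskip

\Proof {\bf (of Proposition \ref{p:tame}):}
Take $d=\lceil1/\epsilon\rceil$, and let $q$ be a large integer. Let $Z=\{0,\ldots,m^q-1\}$, and let ${\cal P}$ be the set of polynomials of degree less than $d$ with coefficients in $\{0,\ldots,3^q-1\}$. Then $|{\cal P}|=|Z|=3^{dq}$. For $P\in{\cal P}$ and $z\in Z$, the number $w_P(z)$ is an integer between $0$ and
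$$
W=dq^d\,3^q(3m)^q=dq^d\,3^{(d+2)q}\;.
$$
Let the rows of $A$ be indexed by ${\cal P}\times[2W]$, in any order. Let its columns be indexed by $Z\times[2W]$, in lexicographic order. Set
\begin{equation}\label{e:A}
A\big((P,c),(z,t)\big)=c+w_P(z)-t\;.
\end{equation}
This is a square matrix of order $n_q=2W3^{dq}=2dq^d\,3^{(2d+2)q}$. Each row with $c\le W$ has one zero for every $z\in Z$. Hence the number of zeros is at least
$$
\frac12\,n_q\,3^{dq}=n_q^{1+\frac{d}{2d+2}-o(1)}\ge n_q^{3/2-\epsilon}
$$
when $q$ is large.

We claim that $A$ is $(K+1)$-tame, where $K$ is given by Lemma \ref{l:key}. Consider distinct rows $(P,c)$ and $(P',c')$, and write $f=c+w_P$ and $g=c'+w_{P'}$. Suppose that there are columns $(z^{(1)},t_1)<\cdots<(z^{(K+1)},t_{K+1})$ with
$$
f(z^{(i)})\ge t_i\ge g(z^{(i)})\ \mbox{ for odd $i$},\qquad
f(z^{(i)})\le t_i\le g(z^{(i)})\ \mbox{ for even $i$}.
$$
If $z^{(i)}=z^{(i+1)}$, then these inequalities force $t_i=t_{i+1}$, which is impossible. So the $z^{(i)}$ are strictly increasing, and $f-g=(c-c')+w_{P-P'}$ has an alternation of length $K+1$. If $P\ne P'$, this contradicts Lemma \ref{l:key}. If $P=P'$, then $f-g$ is a nonzero constant, and we again have a contradiction.

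Finally, given $n$, take the least $q$ with $n_q\ge n$. Since $n_{q+1}/n_q$ is bounded, we have $n_q=O(n)$. A random $n\times n$ submatrix of $A$ is $(K+1)$-tame, and in expectation it retains a constant fraction of the zeros.
\qed

\medskip

\Proof {\bf (of Theorem \ref{t:curves}):}
We use the $n\times n$ submatrix of (\ref{e:A}) that was just obtained, and view its columns $(z,t)$ as points in the plane. For each row $(P,c)$, extend $f=c+w_P$ from $Z$ to the real interval $[0,m^q-1]$ by setting
$$
f(z+\theta)=(1-\theta)f(z)+\theta f(z+1)+\eta\,\theta(1-\theta)\qquad(0\le\theta\le1),
$$
where different rows use different numbers $\eta\in(0,1)$. Our curves are the graphs of these functions. Every zero of the matrix is an incidence.

Let $D$ be the difference of two of the functions. On each interval $[z,z+1]$ it is a polynomial of degree exactly two, so it has at most two zeros there. If the integers $D(z)$ and $D(z+1)$ are both positive or both negative, then it has none, since the terms involving $\eta$ change $D$ by less than $1/4$. The sequence $(D(z))_{z\in Z}$ has no alternation longer than $K$. Thus it has at most $K$ zeros, and at most $K$ pairs of consecutive terms with a negative product. It follows that $D$ has zeros in at most $3K$ of the intervals, and so the family is $6K$-intersecting.
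\qed

\section{From matrices to tournaments}\label{sec:tour}

Let $A$ be a real matrix with row set $X$ and column set $Y$. Define a semi-complete digraph $G_A$ on the disjoint union of $X$ and $Y$ as follows. Inside $X$ and inside $Y$, every edge points from the earlier vertex to the later one. For $x\in X$ and $y\in Y$, we include the edge $(x,y)$ if $A(x,y)\le0$, and the edge $(y,x)$ if $A(x,y)\ge0$. The bidirectional pairs of $G_A$ are thus the zeros of $A$.

To prove that $G_A$ is $H$-free we have to consider every partition of $H$ into two transitive sets. We control these partitions by inserting a directed triangle into the tournament that \cite{SY} associates with a pattern.

\begin{definition}
Let $M$ be an $h\times h$ matrix with $0/1$ entries. The tournament $H(M)$ is obtained from the transitive tournament with vertex order
$$
\ell_1,\ldots,\ell_h,\ c_1,c_2,c_3,\ r_1,\ldots,r_h
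$$
by reversing the edge $(c_1,c_3)$ and all edges $(\ell_i,r_j)$ with $M(i,j)=1$.
\end{definition}

The sets $L=\{\ell_1,\ldots,\ell_h,c_1,c_2\}$ and $R=\{c_3,r_1,\ldots,r_h\}$ are transitive. The back edges of this partition form the graph of $M$ together with one isolated edge. So $H(M)$ is a tournament forest if $M$ is acyclic, and a tournament matching if $M$ is a permutation matrix.

\begin{lemma}\label{l:rigid}
If $M(i,j)=1$, then in every copy of $H(M)$ in $G_A$, one of $\ell_i,r_j$ lies in $X$ and the other lies in $Y$.
\end{lemma}

\Proof
Neither $X$ nor $Y$ spans a directed cycle, so the directed triangle $c_1c_2c_3$ meets both. If $\ell_i$ and $r_j$ were on the same side, then this side would also contain some $c_a$, and hence the directed triangle $\ell_ic_ar_j$.
\qed

\medskip

We will use two more facts. First, if an $H$-free semi-complete digraph has $n'\ge n$ vertices and $e$ bidirectional pairs, then averaging over its $n$-vertex induced subgraphs gives
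\begin{equation}\label{e:average}
t(n,H)\ge e\binom n2\Big/\binom{n'}2\;.
\end{equation}
The second is a reduction of Pach and Tardos; see also \cite[Lemma 1]{PeT}.

\begin{lemma}[\cite{PaT}]\label{l:PT}
Suppose that $M'$ is obtained from a pattern $M$ by deleting a first or last row or column that contains at most one $1$. Then $\ex(n,M)=O((\ex(n,M')+n)\log n)$.
\end{lemma}

The lemma is usually stated for exactly one $1$. The other case follows, since adding a $1$ to a pattern cannot decrease its extremal function.

\medskip

\Proof {\bf (of Theorem \ref{t:main}):}
Let $k$ be given by Proposition \ref{p:tame}. Let $M$ be the symmetric matrix of order $k+2$ whose ones are in positions $(1,1),(1,2),(2,1)$, and in positions $(a,i)$ and $(i,a)$ for all $a\in\{1,2\}$ and $i\ge3$ with $i\equiv a\pmod 2$. See Figure \ref{f:M}. The graph of $M$ is a path on four vertices with leaves attached to it, so it is a tree. Hence $H=H(M)$ is a tournament forest.

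\begin{figure}[ht]
$$
\left[\begin{array}{cc|cccc}
\bullet&\bullet&\bullet&&\bullet&\\
\bullet&&&\bullet&&\bullet\\ \hline
\bullet&&&&&\\
&\bullet&&&&\\
\bullet&&&&&\\
&\bullet&&&&
\end{array}\right]
$$
\caption{The ones of the matrix $M$ for $k=4$.}\label{f:M}
\end{figure}

Let $A$ be a $k$-tame $n\times n$ matrix with $\Omega(n^{3/2-\epsilon})$ zeros, and suppose that $G_A$ contains a copy of $H$. Since the graph of $M$ is connected, Lemma \ref{l:rigid} shows that all the $\ell_i$ lie on one side and all the $r_j$ lie on the other.

Suppose first that the $\ell_i$ are rows. Then $r_3<\cdots<r_{k+2}$ are columns. For odd $j\ge 3$ the copy contains the edges $(r_j,\ell_1)$ and $(\ell_2,r_j)$, so $A(\ell_1,r_j)\ge0\ge A(\ell_2,r_j)$. For even $j\ge4$ we get the reverse inequalities. This contradicts the tameness of $A$.

Suppose now that the $r_j$ are rows. Then $\ell_3<\cdots<\ell_{k+2}$ are columns. For odd $i\ge3$ the copy contains $(\ell_i,r_2)$ and $(r_1,\ell_i)$, so $A(r_2,\ell_i)\ge0\ge A(r_1,\ell_i)$. For even $i\ge4$ we get the reverse inequalities, which is again a contradiction. Thus $G_A$ is $H$-free, and (\ref{e:average}) gives $t(n,H)=\Omega(n^{3/2-\epsilon})$.

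It remains to bound $t(T_n,H)$. Let $M^+$ be the matrix of the back edges of $H$, with rows indexed by $L$ and columns by $R$. Delete, one at a time, the rows $c_2$ and $c_1$, the column $c_3$, the last $k$ columns and the last $k$ rows. Lemma \ref{l:PT} applies at each step. We are left with the $2\times2$ pattern whose ones are in positions $(1,1),(1,2),(2,1)$. Its extremal function is $O(n)$, because in a matrix avoiding it every $1$ is the last in its row or in its column. Hence $\ex(n,M^+)=O(n\log^{2k+3}n)$.

We finish with the halving argument of \cite{SY}. Let $g(n)$ be the largest number of edges that can be added to $T_n$ without creating $H$. The matrix of added edges between the first $\lfloor n/2\rfloor$ and the last $\lfloor n/2\rfloor$ vertices must avoid $M^+$. Therefore
$$
g(n)\le2g(\lfloor n/2\rfloor)+\ex(\lfloor n/2\rfloor,M^+)+n\;,
$$
which gives $t(T_n,H)=O(n\log^{2k+4}n)$.
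\qed

\medskip

\Proof {\bf (of Theorem \ref{t:eleven}):}
Let $\pi$ be the permutation $3412$, let $M$ have its ones in the positions $(i,\pi(i))$, and let $H=H(M)$. This is a tournament matching on $11$ vertices.

For the upper bound, add edges to $T_n$ and let $B$ be the $n\times n$ matrix with $B(i,j)=1$ if and only if $i<j$ and the pair $\{i,j\}$ is bidirectional. Marcus and Tardos \cite{MT} proved that every permutation matrix has a linear extremal function. So $O(n)$ added edges force $B$ to contain the matrix of the permutation $563421$, say in rows $i_1<\cdots<i_6$ and columns $j_1<\cdots<j_6$. Since $B(i_6,j_1)=1$, we have $i_6<j_1$. The vertices $i_1,\ldots,i_6,j_2,\ldots,j_6$, in this order, now span a copy of $H$.

For the lower bound we use the grid of Elekes \cite{El}. Let $p=\lceil n^{1/3}\rceil$. Index both the rows and the columns of $A$ by $[p]\times[2p^2]$, in lexicographic order, and set
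$$
A\big((a,c),(z,t)\big)=az+c-t\;.
$$
This matrix has order $2p^3$ and at least $p^4$ zeros. We claim that there are no rows $x<x'$ and columns $y<y'$ with
\begin{equation}\label{e:monge}
A(x,y)\le0,\quad A(x',y')\le0,\quad A(x,y')\ge0,\quad A(x',y)\ge0\;.
\end{equation}
Indeed, if $a,a',z,z'$ are the first coordinates of $x,x',y,y'$, then
$$
A(x,y)+A(x',y')-A(x,y')-A(x',y)=(a'-a)(z'-z)\ge0\;.
$$
So (\ref{e:monge}) forces all four entries to vanish. But then two distinct lines pass through two distinct points.

Suppose that $G_A$ contains $H$, and let $I=\{i:\ell_i\in X\}$. By Lemma \ref{l:rigid}, $r_{\pi(i)}$ is a column if $i\in I$ and a row otherwise. If $i<j$ are in $I$ and $\pi(i)>\pi(j)$, then the rows $\ell_i<\ell_j$ and the columns $r_{\pi(j)}<r_{\pi(i)}$ satisfy (\ref{e:monge}). If $i<j$ are outside $I$ and $\pi(i)<\pi(j)$, then so do the rows $r_{\pi(i)}<r_{\pi(j)}$ and the columns $\ell_i<\ell_j$. Hence $\pi$ is increasing on $I$ and decreasing on its complement. However, a decreasing subsequence of $3412$ misses one of $3,4$ and one of $1,2$, so the remaining terms are not increasing. Thus $G_A$ is $H$-free, and (\ref{e:average}) gives $t(n,H)=\Omega(n^{4/3})$.
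\qed

\section{Upper bounds for arbitrary tournaments}\label{sec:upper}

We will use the well known fact that every tournament on $2^{s-1}$ vertices contains $T_s$. We also need the theorem of F\"uredi \cite{Fu} and of Alon, Krivelevich and Sudakov \cite{AKS}: if all degrees on one side of a fixed bipartite graph are at most $r$, then its Tur\'an number is $O(n^{2-1/r})$.

\medskip

\Proof {\bf (of Theorem \ref{t:upper}):}
By adding vertices to $H$, we may assume that $|L|=|R|=h$ and that the back edges form a perfect matching. Let $N$ be large in terms of $h$, and add $Cn^{7/4}$ edges to an $n$-vertex tournament $G$, where $C$ is large in terms of $N$. By the theorem just quoted, there are distinct vertices $x_i$, for $i\in[N]$, and $y_Q$, for the $4$-subsets $Q$ of $[N]$, such that $\{x_i,y_Q\}$ is bidirectional whenever $i\in Q$. Below, the direction of a pair means its direction in $G$.

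Pass to a transitive set of vertices $x_i$, relabel them, and then apply Ramsey's Theorem to the index sets of sizes $5,\ldots,8$. We obtain $4h+4$ indices on which the following hold.
\begin{enumerate}
\item If $i<j$, then $x_i$ points to $x_j$.
\item For $i\notin Q$, the direction between $x_i$ and $y_Q$ depends only on the number $a$ of elements of $Q$ that are smaller than $i$. Denote this direction by $\delta_a$.
\item The direction between $y_Q$ and $y_{Q'}$ depends only on the order type of the pair $(Q,Q')$.
\end{enumerate}

Denote the first $2h+2$ indices by $0,\ldots,2h+1$. Two of $\delta_0,\delta_1,\delta_2$ are equal. For $a\in[h]$, put $u_a=x_{2a-1}$ and
$$
Q_a=\begin{cases}
\{2a-1,\,2h+1\}&\mbox{if }\delta_0=\delta_1,\\
\{0,\,2a-1\}&\mbox{if }\delta_0\ne\delta_1=\delta_2,\\
\{2a-1,\,2a\}&\mbox{if }\delta_0=\delta_2\ne\delta_1.
\end{cases}
$$
In the same way, use the last $2h+2$ indices and $\delta_2,\delta_3,\delta_4$ to define vertices $u'_b$ and pairs $Q'_b$ for $b\in[h]$. Let $y_{a,b}=y_{Q_a\cup Q'_b}$. The pair $\{u_a,y_{a,b}\}$ is bidirectional. By the second property, all the pairs $\{u_{a'},y_{a,b}\}$ with $a'\ne a$ have the same direction. The analogous statements hold for the vertices $u'_b$.

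For $a\ne a'$ and $b\ne b'$, the third property shows that the direction between $y_{a,b}$ and $y_{a',b'}$ is a function of the signs of $a-a'$ and $b-b'$. Changing both signs reverses the direction. Such a function depends on only one of the two signs, and by symmetry we may assume that this is the sign of $b-b'$.

It follows that for every permutation $\sigma$ of $[h]$, the set $V=\{y_{a,\sigma(a)}:a\in[h]\}$ is transitive, and that by choosing $\sigma$ we can make its vertices appear in any prescribed order. The set $U=\{u_1,\ldots,u_h\}$ is transitive as well. The pairs $\{u_a,y_{a,\sigma(a)}\}$ form a bidirectional perfect matching, and all other pairs point from $U$ to $V$, or all point from $V$ to $U$. Let the set from which they point play the role of $L$. A suitable $\sigma$ now gives a copy of $H$.
\qed

\medskip

\Proof {\bf (of Proposition \ref{p:s}):}
Let $h=|V(H)|$, and add $Cn^{2-1/s}$ edges to an $n$-vertex tournament $G$. By double counting, every set of $D$ vertices of $G$ has at least $\binom Ds/\binom{2^{s-1}}{s}-1$ transitive subsets of size $s$. Apply this to the set of bidirectional neighbors of each vertex. By convexity, if $C$ is large, then the total number of subsets obtained is at least $2^hn^s$. So some transitive $s$-set $S$ has at least $2^h$ common bidirectional neighbors, and these contain a transitive set $S'$ of size $h-s$. All pairs between $S$ and $S'$ are bidirectional, so $S\cup S'$ spans a copy of $H$.
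\qed

\begin{thebibliography}{99}

\bibitem{AKS} N. Alon, M. Krivelevich and B. Sudakov, Tur\'an numbers of bipartite graphs and related Ramsey-type questions, {\em Combin. Probab. Comput.} 12 (2003), 477--494.

\bibitem{El} G. Elekes, Sums versus products in number theory, algebra and Erd\H{o}s geometry, in: {\em Paul Erd\H{o}s and his Mathematics II}, Bolyai Soc. Math. Stud. 11 (2002), 241--290.

\bibitem{FPS} J. Fox, J. Pach and A. Suk, Enumeration of intersection graphs of $x$-monotone curves, in: {\em Proc. 32nd International Symposium on Graph Drawing and Network Visualization}, 2024.

\bibitem{Fu} Z. F\"uredi, On a Tur\'an type problem of Erd\H{o}s, {\em Combinatorica} 11 (1991), 75--79.

\bibitem{GL} L. Gishboliner and X. Li, Extremal numbers of acyclic matrices, arXiv:2609.20726, 2026.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, {\em Colloq. Math.} 3 (1954), 50--57.

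\bibitem{MT} A. Marcus and G. Tardos, Excluded permutation matrices and the Stanley--Wilf conjecture, {\em J. Combin. Theory Ser. A} 107 (2004), 153--160.

\bibitem{PS} J. Pach and M. Sharir, On the number of incidences between points and curves, {\em Combin. Probab. Comput.} 7 (1998), 121--127.

\bibitem{PaT} J. Pach and G. Tardos, Forbidden paths and cycles in ordered graphs and matrices, {\em Israel J. Math.} 155 (2006), 359--380.

\bibitem{PeT} S. Pettie and G. Tardos, A refutation of the Pach--Tardos conjecture for 0--1 matrices, {\em Combinatorica} 45 (2025), article 59; arXiv:2407.02638.

\bibitem{SY} A. Shapira and R. Yuster, A tournament approach to pattern avoiding matrices, arXiv:1502.02433, 2015.

\bibitem{SZ} A. Suk and S. Zhou, Extremal structure in dense arrangements of $k$-intersecting curves, arXiv:2605.20705, 2026.

\bibitem{ST} E. Szemer\'edi and W. T. Trotter, Extremal problems in discrete geometry, {\em Combinatorica} 3 (1983), 381--392.

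\end{thebibliography}

\end{document}
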